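\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\N{\mathbf N}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\codim{\operatorname{codim}}
\newcommand\cO{\mathcal O}
\newcommand\cI{\mathcal I}
\newcommand\cF{\mathcal F}
\newcommand\fa{\mathfrak a}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}

\begin{document}

\title[Syzygies and arbitrary linear sections]{On syzygies and the degrees of arbitrary linear sections of projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\P^N$ be a closed subscheme, let $t_i$ be the largest shift in the $i$-th step of its minimal free resolution, and put $D_c=t_1\cdots t_c/c!$. We prove that $\sum_Z\deg(Z)/D_{\codim(Z,L)}\le 1$ for every linear space $L$, where $Z$ runs over the irreducible components of $X\cap L$, counted with multiplicity. The intersection need not be finite, proper or equidimensional, and the characteristic is arbitrary. Equality holds exactly when $X\cap L$ is arithmetically Cohen--Macaulay with a pure resolution of type $(t_1,\dots,t_c)$. In particular, under properties $\N_{2,p}$ and $\N_{3,\alpha}$, a finite section by an $\alpha$-plane has length at most $(\alpha+1)(\alpha+2)/(p+2)$, which improves a theorem of Ahn and Kwak. We also extend the inequality from linear spaces to arbitrary subvarieties.
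\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X\subsetneq\P^N$ be a nonempty closed subscheme of codimension $e$ over an algebraically closed field $k$, with saturated ideal $I_X\subset R=k[x_0,\dots,x_N]$. We denote by $t_i$ the largest degree of a generator of the $i$-th module in the minimal free resolution of $R/I_X$, and we set
\[
D_0=1,\qquad D_c=\frac{t_1t_2\cdots t_c}{c!}.
\]
Property $\N_{d,\alpha}$ says that $t_i\le d+i-1$ for $1\le i\le\alpha$.

A line that is not contained in $X$ meets it in a scheme of length at most $t_1$. For linear spaces of larger dimension, the higher syzygies matter. Eisenbud, Green, Hulek and Popescu \cite{EGHP} showed that under $\N_{2,\alpha}$ a finite section by an $\alpha$-plane has length at most $\alpha+1$. The following theorem collects the later bounds closest to ours.

\begin{thm}[\cite{AK,AHK,ES,BS}]\label{known}
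In {\rm (a)} and {\rm (b)}, let $X$ be a non-degenerate algebraic set in characteristic zero, and let $L$ be a linear space of dimension $\alpha\le e$ with $X\cap L$ finite.
\begin{itemize}
\item[(a)] {\rm(Ahn--Kwak)} If $X$ satisfies $\N_{3,\alpha}$ and $\N_{2,p}$ with $p\le\alpha$, then
\[
\deg(X\cap L)\le 1+\alpha+\min\Big\{\frac{(\alpha-p)(\alpha+p+1)}2,\ \beta_{\alpha,2}(R/I_X)\Big\}.
\]
\item[(b)] {\rm(Ahn--Han--Kwak)} If $X$ satisfies $\N_{d,\alpha}$, then $\deg(X\cap L)\le\binom{\alpha+d-1}{\alpha}$.
\item[(c)] {\rm(Eisenbud--Schreyer, Boij--S\"oderberg)} For every $X$ one has $\deg X\le D_e$, with equality if and only if $X$ is arithmetically Cohen--Macaulay (aCM) with a pure resolution.
\end{itemize}
\end{thm}

Part (c) is the upper bound in the multiplicity conjecture of Herzog, Huneke and Srinivasan. It contains the description of the schemes of maximal degree under $\N_{d,e}$, which appears in \cite[Theorem 1.2(b)]{AK} for $d=3$ and in \cite{AHK,HKLP} for all $d$. However, it only measures the section of $X$ by a \emph{general} $e$-plane. A multisecant space of smaller dimension meets $X$ improperly. The resolution of $X$ then acquires homology when it is restricted, and its Betti numbers no longer determine the length of the section.

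Our main result treats all linear spaces and all components of the section at once. For an irreducible component $Z$ of a scheme $V$, we give $Z$ the reduced structure and write $\ell_Z$ for the length of $\cO_{V,Z}$.

\begin{thm}\label{main}
Let $X\subset\P^N$ be a closed subscheme and $L\subset\P^N$ any linear subspace, in any characteristic.
\begin{itemize}
\item[(a)] With $Z$ running over the irreducible components of $X\cap L$,
\[
\sum_Z\frac{\ell_Z\deg Z}{D_{\codim(Z,L)}}\le 1.
\]
In particular, if $\dim L=\alpha$, the isolated points of $X\cap L$ have total length at most $t_1\cdots t_\alpha/\alpha!$.
\item[(b)] The sum equals $1$ if and only if, for some $c$, the scheme $X\cap L$ is a nonempty aCM subscheme of codimension $c$ in $L$ with a pure resolution of type $(t_1,\dots,t_c)$. In that case $I_X+I_L$ is saturated.
\end{itemize}
\end{thm}

Theorem \ref{known}(b) follows from $t_i\le d+i-1$, and Theorem \ref{known}(c) follows by taking $L=\P^N$. In the setting of Ahn and Kwak we obtain the following.

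\begin{corollary}\label{cor}
Suppose that $X$ satisfies $\N_{3,\alpha}$ and $\N_{2,p}$, where $0\le p\le\alpha$. Let $L$ be a linear space of dimension $\alpha\ge1$, and let $\Gamma$ be the scheme of isolated points of $X\cap L$. Then
\[
\deg\Gamma\le 1+\alpha+\min\Big\{\frac{(\alpha-p)(\alpha+1)}{p+2},\ \beta_{\alpha,2}(R/I_X)\Big\}\le\frac{(\alpha+1)(\alpha+2)}{p+2}.
\]
Moreover, $\deg\Gamma$ equals the last number if and only if $X\cap L$ is finite and has a pure resolution of type $(2,\dots,p+1,p+3,\dots,\alpha+2)$ in $L$.
\end{corollary}

The first entry of the minimum is smaller than the one in Theorem \ref{known}(a) whenever $0<p<\alpha$. For $\alpha=20$ and $p=10$, it lowers the bound from $176$ to $38$. We do not determine the exact maximum for every pair $(\alpha,p)$. The integer part of $(\alpha+1)(\alpha+2)/(p+2)$ is attained for infinitely many pairs, and for every pair this number is less than twice the true maximum (Examples \ref{curves} and \ref{points}).

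The linear space can also be replaced by an arbitrary variety.

\begin{thm}\label{variety}
Let $Y\subset\P^N$ be an integral closed subscheme. For an irreducible component $Z$ of $X\cap Y$, put $m_Z=\ell_Z$ if $\cO_{Y,Z}$ is a complete intersection (for instance, if it is regular), and $m_Z=1$ otherwise. Then
\[
\sum_Z\frac{m_Z\deg Z}{D_{\codim(Z,Y)}}\le\deg Y.
\]
In positive characteristic the same holds with $m_Z$ replaced by the Hilbert--Kunz multiplicity of $\cI_X\cO_{Y,Z}$, which is at least $m_Z$.
\end{thm}

This has the shape of the refined B\'ezout inequality (see \cite[\S12.3]{F} and \cite[Proposition 3.1]{EL}), in which the denominator is $t_1^{\,c}$ instead of $D_c$.

As in \cite{EGHP}, we restrict the resolution of $X$ and chase cohomology through a complex that is not exact. We first twist it by the supernatural bundles that Eisenbud and Schreyer \cite{ES} construct from products of projective lines. Eisenbud and Erman \cite{EE} paired such bundles with non-exact complexes in order to decompose Betti tables. Here we use them to bound the zeroth homology, and no decomposition theorem is needed. For Theorem \ref{variety} we use Frobenius to make the unwanted cohomology of $Y$ negligible, an idea taken from the theory of lim Ulrich sequences \cite{IMW}.

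\section{Preliminaries}

\subsection{Notations and Definitions}
\begin{itemize}
\item We write $\beta_{i,j}(M)=\dim_k\Tor_i^R(M,k)_{i+j}$.
\item Beyond the projective dimension of $R/I_X$ we set $t_i=t_{i-1}+1$. These values do not occur in the sums above, because $\codim(Z,Y)$ is at most the codimension of a component of $X$, hence at most the projective dimension. We always have $t_i\ge i$.
\item A quotient $S/J$ of a polynomial ring has a \emph{pure resolution of type} $(t_1,\dots,t_c)$ if its minimal free resolution is
\[
0\to S(-t_c)^{b_c}\to\cdots\to S(-t_1)^{b_1}\to S.
\]
If $S/J$ is also Cohen--Macaulay, its degree is $t_1\cdots t_c/c!$ by Huneke and Miller \cite{HM}. The case $c=0$ means $J=0$.
\item Vectors $a\in\Z^n$ are compared coordinatewise. We put $a'=(a_1,\dots,a_{n-1})$ and $|a|=1+\sum|a_i|$.
\item The term $G_i$ of a chain complex lies in cohomological degree $-i$.
\end{itemize}

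\subsection{Cohomology on a Product of Lines}
Regard $\P^n$ as the space of binary forms of degree $n$, and let $\mu:(\P^1)^n\to\P^n$ be the multiplication of linear forms. This map is symmetric, finite and flat of degree $n!$, and $\mu^*\cO(1)=\cO(1,\dots,1)$. For a bounded complex $C$ of coherent sheaves on $\P^n$ and $a\in\Z^n$, put
\[
H^j(C;a)=\mathbb H^j\big((\P^1)^n,\ \mu^*C\otimes\cO(a_1-1,\dots,a_n-1)\big),
\]
and let $h^j(C;a)$ be its dimension. Exact triangles give long exact sequences, and $h^j(C;a)$ is symmetric in $a_1,\dots,a_n$. For $u\in\P^1$, let $H_u\cong\P^{n-1}$ be the hyperplane of forms divisible by $u$. A point lies on at most $n$ of these hyperplanes.

\begin{lemma}\label{basic}
Let $\cF$ be a coherent sheaf on $\P^n$, $n\ge1$.
\begin{itemize}
\item[(a)] $h^j(\cO(-d);a)$ equals $\prod_i|a_i-d|$ if $j=\#\{i:a_i<d\}$, and is zero otherwise.
\item[(b)] If $\cF$ has finite support, then $h^0(\cF;a)=n!\operatorname{length}\cF$, and $h^j(\cF;a)=0$ for $j\ne0$.
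\item[(c)] If $H_u$ contains no associated point of $\cF$, there is a long exact sequence
\[
\cdots\to H^j(\cF;a',b-1)\to H^j(\cF;a',b)\to H^j(\cF|_{H_u};a')\to\cdots.
\]
\item[(d)] If $\cF$ has generic rank $\delta$, then $h^j(\cF;a)=\delta\,h^j(\cO;a)+O(|a|^{n-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the K\"unneth formula, and (b) follows from flatness. For (c), the equation of $\mu^*H_u$ is a nonzerodivisor on $\mu^*\cF$. Hence so is the equation of its component $(\P^1)^{n-1}\times\{u\}$. On this component $\mu$ restricts to the multiplication map of $H_u$, and we take the restriction sequence.

By (b), (c), symmetry and induction on $r$, a sheaf with support of dimension at most $r$ has $h^j=O(|a|^r)$. For $b\gg0$, the sheaf $\cO(-b)^\delta$ embeds into both $\cF$ and $\cO^\delta$ with torsion cokernels. This gives (d).
\end{proof}

\subsection{Restricted Resolutions}
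Let $\pi:Y\to\P^n$ be a finite morphism of schemes and put $\cO_Y(1)=\pi^*\cO(1)$. We apply $H^j(-;a)$ to complexes on $Y$ through $\pi_*$. Only the case $Y=\P^n$ is needed for Theorem \ref{main}.

Let $t=(t_1,\dots,t_n)$ with $t_i\ge i$. A bounded complex $G:\cdots\to G_1\to G_0=\cO_Y$ has \emph{type $t$} and \emph{zero scheme $V$} if the following hold:
\begin{itemize}
\item[(i)] each $G_i$ is a finite direct sum of line bundles $\cO_Y(-d)$, with $1\le d\le t_i$ when $1\le i\le n$;
\item[(ii)] the differential maps a summand $\cO_Y(-d)$ into the sum of the summands $\cO_Y(-d')$ with $d'<d$;
\item[(iii)] $H_0(G)=\cO_V$, and $G$ is exact on $Y\setminus V$.
\end{itemize}
A bounded exact complex of vector bundles is locally split, so (iii) is preserved by every pullback. Thus the minimal resolution of $R/I_X$ restricts, on a linear space $L=\P^n$, to a complex of type $t$ with zero scheme $X\cap L$. The same holds on a variety $Y\subset\P^N$, with $\pi$ a finite linear projection.

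We define the \emph{weight} of $V$ by
\[
w(V)=\sum_Z\frac{\ell_Z\deg Z}{D_{n-\dim Z}},
\]
the sum being over the irreducible components of $V$. We always write $V=W\sqcup\Gamma$, where $\Gamma$ is the scheme of isolated points. For the rest of this section $n\ge1$.

\begin{lemma}\label{slice}
For all but finitely many $u$, the following holds for $H=\pi^{-1}(H_u)$. The complex $G|_H$ has type $t'$ and zero scheme $V\cap H$, and
\begin{align}
w(V\cap H)&=w(V)-\deg\Gamma/D_n,\label{weight}\\
h^0(\cI_W;t',b)&\le h^0(\cI_W;t',b-1)+h^0(\cI_{V\cap H/H};t')\quad\text{for all }b.\label{increment}
\end{align}
\end{lemma}

\begin{proof}
Choose $H$ containing no associated point of $Y$ or $V$, and no component of an intersection of two distinct components of $V$. Then $H$ misses $\Gamma$, and its equation $f$ is a nonzerodivisor on $\cO_Y$ and $\cO_W$. Hence $\cI_W|_H=\cI_{V\cap H/H}$, and Lemma \ref{basic}(c) gives \eqref{increment}.

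Let $Z$ be a component of $W$ and $Z'$ a component of $Z\cap H$. For dimension reasons, $Z'$ lies on no other component of $V$. So $\cO_{V,Z'}$ is one-dimensional with a single minimal prime, and $\cO_{V,Z'}/(f)$ has length $\ell_Z\cdot\operatorname{length}\cO_{Z\cap H,Z'}$ by \cite[Lemma A.2.7]{F}. Summing over $Z'$ gives $\sum\ell_{Z'}\deg Z'=\ell_Z\deg Z$. Every component of $V\cap H$ arises in this way, which proves \eqref{weight}.
\end{proof}

The next proposition counts the conditions imposed by the isolated points, even when larger components are present.

\begin{proposition}\label{isolated}
Let $G'\subset G$ be a subcomplex formed by some of the summands, with $G'_0=G_0$ and $G'_n=G_n$. For every $a\ge0$,
\[
h^0(\cI_V;a)+n!\deg\Gamma\le h^0(\cI_W;a)+\varepsilon,
\qquad
\varepsilon=\sum_{i=1}^n h^i(G'_i;a)+\sum_{i=1}^{n-1}h^i(G_i/G'_i;0).
\]
\end{proposition}

\begin{proof}
The homology of $G$ is supported on $W\sqcup\Gamma$. Hence $G\cong G_W\oplus G_\Gamma$ in the derived category of $Y$, compatibly with the augmentation $G\to\cO_W\oplus\cO_\Gamma$. Since $G_\Gamma$ has homology of finite length, the summand $U_a=H^0(G_\Gamma;a)$ of $H^0(G;a)$ maps isomorphically onto $H^0(\cO_\Gamma;a)$. It has dimension $n!\deg\Gamma$.

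Let $\varepsilon_1$ and $\varepsilon_2$ be the first and second sums in $\varepsilon$. The cokernel of $H^0(G';0)\to H^0(G;0)$ has dimension at most
\[
h^0(G/G';0)\le\sum_i h^i(G_i/G'_i;0)=\varepsilon_2,
\]
because the terms with $i=0$ or $i\ge n$ vanish. Choose a section of $\cO(a_1,\dots,a_n)$ with no zero on the finite set $\mu^{-1}\pi(\Gamma)$. Multiplication by it maps $U_0$ isomorphically onto $U_a$ and commutes with $G'\to G$. So the elements of $U_a$ that lift to $H^0(G';a)$ form a subspace of codimension at most $\varepsilon_2$.

In the same way, the cokernel of $H^0(\cO_Y;a)\to H^0(G';a)$ has dimension at most $h^0(G'/G_0;a)\le\varepsilon_1$. Thus the elements of $U_a$ that lift to $H^0(\cO_Y;a)$ form a subspace of codimension at most $\varepsilon$. Such a lift restricts to zero on $W$. Therefore $H^0(\cI_W;a)\to H^0(\cO_\Gamma;a)$ has rank at least $n!\deg\Gamma-\varepsilon$. Its kernel is $H^0(\cI_V;a)$.
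\end{proof}

The sequence $t$ need not be increasing, and the subcomplex $G'$ is there to deal with this. Define
\[
s_n=t_n,\qquad s_i=\min\{t_i,\ s_{i+1}-1\}\quad(1\le i<n).
\]
Then $0<s_1<\dots<s_n$ and $s\le t$. Let $G'_0=G_0$. For $1\le i\le n$, let $G'_i$ be the sum of the summands $\cO_Y(-d)$ of $G_i$ with $d\le s_i$, and let $G'_i=0$ for $i>n$. By (i) and (ii) this is a subcomplex with $G'_n=G_n$. We call it the \emph{standard subcomplex}.

\begin{corollary}\label{noerror}
If $Y=\P^n$ and $a\ge s$, then $\varepsilon=0$ for the standard subcomplex. Hence
\[
h^0(\cI_V;a)+n!\deg\Gamma\le h^0(\cI_W;a).
\]
\end{corollary}

\begin{proof}
If $d\le s_i$, fewer than $i$ coordinates of $a$ are less than $d$, so $h^i(\cO(-d);a)=0$. If $d\ge1$, then $h^i(\cO(-d);0)=0$ for $i<n$.
\end{proof}

\section{Syzygetic bounds for intersections}

\subsection{The proof of Theorem \ref{main} (a)}
We prove a stronger inequality, which also bounds the number of equations of the section.

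\begin{proof}[The proof of Theorem \ref{main} (a)]
Let $L=\P^n$ and $V=X\cap L$. We show by induction on $n$ that
\[
h^0(\cI_V;t)\le t_1\cdots t_n\,(1-w(V)).
\]
Since the left side is nonnegative, this gives $w(V)\le1$.

For $n=0$, both sides are $1$ if $V$ is empty and $0$ otherwise. Let $n\ge1$, choose $H$ as in Lemma \ref{slice}, and put $\kappa=h^0(\cI_{V\cap H/H};t')$. We have $h^0(\cI_W;t',0)\le h^0(\cO;t',0)=0$. We apply in turn Corollary \ref{noerror}, inequality \eqref{increment} for $b=1,\dots,t_n$, the induction hypothesis, and \eqref{weight}:
\begin{equation}\label{chain}
\begin{aligned}
h^0(\cI_V;t)+n!\deg\Gamma&\le h^0(\cI_W;t)\le t_n\kappa\\
&\le t_1\cdots t_n\,(1-w(V\cap H))\\
&=t_1\cdots t_n\,(1-w(V))+n!\deg\Gamma .
\end{aligned}
\end{equation}
This completes the induction.
\end{proof}

\begin{example}
Embedded components of $X\cap L$ cannot be added to the sum. In $\P^8$, with coordinates $x,y,z,w,v,y_1,\dots,y_4$, let $X$ be the complete intersection
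\[
x^d-y_1^d=y^d-y_2^d=xz^{d-1}-yw^{d-1}-y_3^d=y_4^d=0.
\]
Then $D_4=d^4$. On $L=\{y_1=\dots=y_4=0\}$, the section is defined by the well-known ideal $(x^d,y^d,xz^{d-1}-yw^{d-1})$. Consider its coordinate ring in the chart $v=1$. For $1\le r\le d-1$, the part of degree $2d-1-r$ in $x,y$ is the cokernel of an $r\times(r+1)$ bidiagonal matrix over $k[z,w]$, with entries $z^{d-1}$ and $-w^{d-1}$. It has length $(d-1)^2\binom{r+1}2$. So the origin is an embedded point of length at least $(d-1)^2\binom{d+1}3$, which exceeds $D_4$ for $d\ge8$.
\end{example}

\subsection{The proof of Theorem \ref{main} (b)}
If $w(V)=1$, then \eqref{chain} gives $H^0(\cI_V;t)=0$. The following lemma builds a pure complex from this single vanishing. Its form was suggested by the relation between pure resolutions and stability conditions on $\P^n$ (cf.\ \cite{Li}), although the proof does not use that theory.

\begin{lemma}\label{pure}
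Let $J\subset S=k[x_0,\dots,x_n]$ be a homogeneous ideal with sheaf $\cI$, where $n\ge1$. Suppose that $0<t_1<\dots<t_n$ and $H^0(\cI;t)=0$. Put $P_0=S$ and $N_0=J$, and for $1\le r\le n$ put
\[
P_r=(N_{r-1})_{t_r}\otimes_kS(-t_r),\qquad N_r=\ker(P_r\to P_{r-1}).
\]
Then $(N_r)_d=0$ for $0\le r<n$ and $d<t_{r+1}$, and $N_n=0$.
\end{lemma}

\begin{proof}
Let $C_r$ be the complex $\widetilde P_r\to\cdots\to\widetilde P_1\to\cI$, with $\cI$ in degree $0$. Put $\nu(a)=\#\{i:a_i>t_i\}$. We shall prove for $0\le r\le n$ that
\begin{equation}\label{star}
H^j(C_r;a)=0\quad\text{whenever}\quad j+\nu(a)\le0.
\end{equation}
This suffices. Indeed, for $a=(d+1,\dots,d+1)$, the space $H^{-r}(C_r;a)=H^0(\widetilde N_r;a)$ contains $(N_r)_d$, and $\nu(a)\le r$ if $r=n$ or $d<t_{r+1}$.

For $r=0$, the only case to check is $j=0$ and $a\le t$. Then $H^0(\cI;a)$ embeds into $H^0(\cI;t)=0$.

Let $r\ge1$, and assume \eqref{star} for $C_{r-1}$. The complex $C_r$ is the cone of a map $\varphi:\widetilde P_r[r-1]\to C_{r-1}$. So we must show that
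\[
H^{j+r}(\widetilde P_r;a)\longrightarrow H^{j+1}(C_{r-1};a)
\]
is injective when $j+\nu(a)\le0$. Put $m(a)=\#\{i:a_i<t_r\}$. The source is zero unless $j+r=m(a)$ and no $a_i$ equals $t_r$, so assume both. Then $m(a)+\nu(a)\le r$. Each index $i\le r$ contributes at least $1$ to this sum, since $a_i<t_r$ or $a_i>t_r\ge t_i$. Hence each $i\le r$ contributes exactly $1$, and each $i>r$ contributes $0$. Explicitly,
\[
a_i>t_r\ \text{ or }\ a_i\le\min\{t_i,t_r-1\}\quad(i\le r),
\qquad\quad t_r<a_i\le t_i\quad(i>r).
\]
Call such a vector \emph{critical}. This is a condition on each coordinate separately, and it implies $m(a)+\nu(a)=r$. It remains to prove that
\[
\varphi_a:H^{m(a)}(\widetilde P_r;a)\longrightarrow H^{m(a)+1-r}(C_{r-1};a)
\]
is injective for all critical $a$.

The vector $a^0=(t_r+1,\dots,t_r+1)$ is critical, and $\varphi_{a^0}$ is the inclusion $(N_{r-1})_{t_r}\subset H^0(\widetilde N_{r-1};a^0)$. Every critical vector is reached from $a^0$ through critical vectors by changing one coordinate at a time, the $r$-th coordinate last. So the following claim finishes the proof.

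\smallskip
\noindent\textbf{Claim.} \emph{Let $a$ and $b$ be critical vectors that differ only in the $i$-th coordinate, with $b_i=b_r=t_r+1$ (possibly $i=r$). If $\varphi_b$ is injective, then so is $\varphi_a$.}
\smallskip

Put $j=m(b)+1-r$. Twist $\mu^*\varphi$ by $\cO(b_1-1,\dots,b_n-1)$ and take the derived direct image on the $i$-th factor. By the K\"unneth formula we get a morphism
\[
\psi:\cO_{\P^1}^{\,\lambda}[-j]\longrightarrow K
\]
in the derived category of $\P^1$, for some $\lambda\ge0$. The map $\varphi_b$ is induced on hypercohomology by $\psi$, and $\varphi_a$ is induced by $\psi\otimes\cO(a_i-b_i)$.

Let $\mathbf e_1,\dots,\mathbf e_n$ be the unit vectors. Since $b_i=b_r$, the vector $b-\mathbf e_i$ is a permutation of $b-\mathbf e_r$. Also $\nu(b-\mathbf e_r)=\nu(b)-1=-j$. By symmetry and \eqref{star} for $C_{r-1}$,
\[
\mathbb H^j(K(-1))=H^j(C_{r-1};b-\mathbf e_i)\cong H^j(C_{r-1};b-\mathbf e_r)=0.
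\]
On $\P^1$ we have $K\cong\bigoplus_l\mathcal K^l[-l]$, where the $\mathcal K^l$ are the cohomology sheaves. Therefore $H^0(\mathcal K^j(-1))=0$ and $H^1(\mathcal K^{j-1}(-1))=0$. The first vanishing shows that $\mathcal K^j$ is the direct sum of a trivial bundle $\cO^\rho$ and line bundles of negative degree. The second gives $H^1(\mathcal K^{j-1})=0$. Thus $\mathbb H^j(K)=H^0(\cO^\rho)$.

The injectivity of $\varphi_b$ now says that the composite $\cO^\lambda[-j]\to K\to\cO^\rho[-j]$ is an injective matrix of constants. So $\psi$ has a left inverse, and every twist of $\psi$ is injective on hypercohomology. This proves the claim.
\end{proof}

\begin{proof}[The proof of Theorem \ref{main} (b)]
Let $L=\P^n$ and $V=X\cap L$. If $V$ is aCM of codimension $c$ with a pure resolution of type $(t_1,\dots,t_c)$, then it is equidimensional of degree $D_c$, so $w(V)=1$.

Conversely, assume $w(V)=1$. Put $S=R/I_L$, $J=I_XS$ and $M=S/J$. We show by induction on $n$ that $M$ is Cohen--Macaulay with a pure resolution of type $(t_1,\dots,t_c)$ for some $c\le n$. This also shows that $J$ is saturated. If $n=0$, then $V=L$ and $J=0$. For $n\ge1$ there are four steps.

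\smallskip
\noindent Step \textit{I}. \emph{The case $\Gamma=\emptyset$.} Let $H=\{f=0\}$ be chosen as in the proof of Lemma \ref{slice}. By \eqref{weight}, $w(V\cap H)=1$. By induction, $M/fM$ is Cohen--Macaulay of positive dimension, with a pure resolution of type $(t_1,\dots,t_c)$ over $S/(f)$. Let $M'$ be the largest submodule of $M$ of finite length. Since $f$ is a nonzerodivisor on $M/M'$, the module $M'/fM'$ embeds into $M/fM$, so it is zero. By Nakayama's lemma $M'=0$. Thus $f$ is a nonzerodivisor on $M$, and $M$ is Cohen--Macaulay with the same graded Betti numbers as $M/fM$.

\smallskip
\noindent Step \textit{II}. \emph{If $\Gamma\ne\emptyset$, then $V=\Gamma$ and $t_1<\dots<t_n$.} From \eqref{chain} we get
\begin{equation}\label{tight}
h^0(\cI_V;t)=0,\qquad h^0(\cI_W;t)=t_n\kappa=n!\deg\Gamma>0.
\end{equation}
Choose a point $\infty\in\P^1$ such that $H_\infty$ contains no associated point of $W$. Let $\fa\subset k[u_1,\dots,u_n]$ be the ideal of $\mu^{-1}(W)$ in $(\P^1\setminus\{\infty\})^n$. It is invariant under permutations of the variables, and it is the unit ideal only if $W=\emptyset$. By the choice of $\infty$, the space $H^0(\cI_W;a)$ is identified with
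\[
\fa_a=\{g\in\fa:\ \deg_{u_i}g<a_i\text{ for all }i\}.
\]
Corollary \ref{noerror} and \eqref{tight} give $\dim\fa_s\ge n!\deg\Gamma=\dim\fa_t$. Since $s\le t$, it follows that $\fa_s=\fa_t$.

By \eqref{tight}, inequality \eqref{increment} is an equality for $b=1,\dots,t_n$. So $B=\fa_{(t',1)}$ has dimension $\kappa>0$. Its elements do not involve $u_n$, and a comparison of dimensions yields
\begin{equation}\label{product}
\fa_t=B\oplus u_nB\oplus\dots\oplus u_n^{t_n-1}B.
\end{equation}
Choose $0\ne g\in B\cap k[u_1,\dots,u_m]$ with $m$ as small as possible, and suppose that $m\ge1$. Since $g\in\fa_s$, its degree in $u_m$ is less than $s_m\le t_n$. Interchanging $u_m$ and $u_n$ therefore turns $g$ into another element of $\fa_t$. By \eqref{product}, its coefficients with respect to $u_n$ lie in $B\cap k[u_1,\dots,u_{m-1}]$. This contradicts the choice of $m$.

Hence $1\in\fa$ and $W=\emptyset$. The equality $\fa_s=\fa_t$ now forces $s=t$, so $t$ is strictly increasing.

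\smallskip
\noindent Step \textit{III}. \emph{Comparison with a pure complex.} By Step \textit{II} and \eqref{tight}, Lemma \ref{pure} applies to $J$. It gives a complex $P:0\to P_n\to\dots\to P_0$. Let $G$ be the minimal free resolution of $R/I_X$ tensored with $S$. We extend the identity $G_0\to P_0$ to a chain map $\theta:G\to P$.

Suppose that $\theta_0,\dots,\theta_r$ have been constructed. The composite $G_{r+1}\to G_r\to P_r$ has image in $N_r$. If $r<n$, then $G_{r+1}$ is generated in degrees at most $t_{r+1}$, while $N_r$ vanishes below that degree. So the image lies in the submodule generated by $(N_r)_{t_{r+1}}$, and the composite lifts to $P_{r+1}$. If $r=n$, the composite is zero. The case $r=0$ also shows that $H_0(P)=M$.

\smallskip
\noindent Step \textit{IV}. \emph{Splitting off the resolution of $M$.} Each module $H_i(G)=\Tor_i^R(R/I_X,S)$ is killed by $J$, which has height $n$. Hence $\Ext^l_S(H_i(G),S)=0$ for $l<n$. In the derived category of graded $S$-modules it follows that
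\[
\Hom(H_i(G)[i],P_j[j])=\Ext_S^{j-i}(H_i(G),P_j)_0=0\qquad(i\ge1,\ 0\le j\le n).
\]
Complete the augmentation to a triangle $T\to G\to M$. The homology of $T$ consists of the $H_i(G)$ with $i\ge1$, so $\Hom(T,P)=0$. Therefore $\theta$ factors through a morphism $M\to P$. The composite $M\to P\to M$ is the identity, as one sees on $H_0$.

Thus $\Tor_i^S(M,k)$ is a direct summand of $H_i(P\otimes k)=P_i\otimes k$. It is concentrated in degree $t_i$ for $1\le i\le n$, and it is zero for $i>n$. Since $M$ has codimension $n$, it is Cohen--Macaulay with a pure resolution of type $(t_1,\dots,t_n)$.
\end{proof}

\begin{proof}[The proof of Corollary \ref{cor}]
We have $t_i\le i+1$ for $i\le p$ and $t_i\le i+2$ for $p<i\le\alpha$. By Theorem \ref{main}(a),
\[
\deg\Gamma\le D_\alpha\le\frac{(\alpha+2)!}{(p+2)\,\alpha!}=1+\alpha+\frac{(\alpha-p)(\alpha+1)}{p+2}.
\]
If equality holds throughout, all the bounds on the $t_i$ are equalities and $w(X\cap L)=1$. Theorem \ref{main}(b) then gives the pure resolution. The converse is the formula of Huneke and Miller.

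For the other entry of the minimum, apply Proposition \ref{isolated} with $G'=G$ and $a=(2,3,\dots,\alpha+1)$. By Lemma \ref{basic}(a), only the summands $\cO(-\alpha-2)$ of $G_\alpha$ contribute to $\varepsilon$, and each contributes $\alpha!$. Since $h^0(\cI_W;a)\le(\alpha+1)!$, we get $\deg\Gamma\le\alpha+1+\beta_{\alpha,2}(R/I_X)$.
\end{proof}

\begin{example}\label{curves}
In characteristic zero, let $X\subset\P^{\alpha+1}$ be a smooth linearly normal curve of genus $g=\alpha-p$ and degree $2g+1+p$. By Green's theorem \cite{G}, it is projectively normal and satisfies $\N_{2,p}$. Being nonspecial, it is also $3$-regular. Its hyperplane sections have length
\[
2g+1+p=\frac{(\alpha+1)(\alpha+2)}{p+2}-\frac{g(g-1)}{p+2}.
\]
So the integer part of the bound is attained whenever $(\alpha-p)(\alpha-p-1)<p+2$.
\end{example}

\begin{example}\label{points}
For all $0\le p\le\alpha$, the bound is correct up to a factor less than $2$. Take a flag of vector spaces $E_0\supset E_1\supset\cdots$ with $\dim E_r=\max\{\alpha+1-r(p+1),0\}$. Choose a general basis $B_r$ of each $E_r$, so that any $p+1$ or fewer of its vectors are independent modulo $E_{r+1}$. These vectors define a set $X\subset L=\P^\alpha$ of cardinality
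\[
\sum_r\dim E_r\ \ge\ \frac{(\alpha+1)(\alpha+p+2)}{2(p+1)}\ >\ \frac12\cdot\frac{(\alpha+1)(\alpha+2)}{p+2}.
\]
We check that $X$ is $3$-regular and satisfies $\N_{2,p}$ by the usual Koszul computation for finite sets (cf.\ \cite{GL}). For $0\le i\le p$, consider the relations
\begin{equation}\label{relation}
\sum_{x\in X}\eta_x\otimes x=0,\qquad \eta_x\in\textstyle\bigwedge^{i+1}E_0,\quad x\wedge\eta_x=0.
\end{equation}
Suppose that one is nontrivial, and let $r$ be least such that $\eta_x\ne0$ for some $x\in B_r$. Reduce the second factor modulo $E_{r+1}$, and expand the first factor in a basis of $E_0$ containing $B_r$. A basis monomial can occur in $\eta_x$, for $x\in B_r$, only if it contains $x$. So we obtain a nontrivial relation among at most $i+1$ vectors of $B_r$ modulo $E_{r+1}$, which is impossible.

For $i=0$, this says that $X$ imposes independent conditions on quadrics, so it is $3$-regular. The cokernel $Q$ of $R/I_X\to\bigoplus_xR/I_x$ therefore lives in degrees $0$ and $1$. As each $R/I_x$ has a linear resolution,
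\[
\Tor_i(R/I_X,k)_{i+2}=\Tor_{i+1}(Q,k)_{i+2}
=\operatorname{coker}\big(\textstyle\bigwedge^{i+2}R_1\otimes k^X\to\bigwedge^{i+1}R_1\otimes Q_1\big).
\]
The dual of this cokernel is the space of relations \eqref{relation}, so it vanishes for $i\le p$.
\end{example}

\subsection{The proof of Theorem \ref{variety}}
On an arbitrary variety the error $\varepsilon$ in Proposition \ref{isolated} need not vanish. After Frobenius pullback it has lower order than the other terms.

\begin{proof}[The proof of Theorem \ref{variety}]
Step \textit{I}. \emph{An asymptotic inequality.} Suppose that $k$ has positive characteristic, and let $q$ run over the powers of the characteristic. Extending $k$ changes no lengths or degrees, so we may assume that $k$ is uncountable.

In this step, let $\pi:Y\to\P^n$ be any finite morphism, let $\delta$ be the generic rank of $\pi_*\cO_Y$, and let $G$ be a complex of type $t$ on $Y$ with zero scheme $V$. Raising the entries of the differentials to the $q$-th power gives the Frobenius pullback $G^{(q)}$. It has type $qt$, and its zero scheme $V_q=W_q\sqcup\Gamma_q$ is defined by $\cI_V^{[q]}$. Let $w_q$ be the weight of $V_q$ with respect to $qt$, so that the denominators are $q^cD_c$. We claim that
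\begin{equation}\label{asymptotic}
h^0(\cI_{V_q};qt)\le q^nt_1\cdots t_n\,(\delta-w_q)+O(q^{n-1}).
\end{equation}

For $n=0$ this is an equality without error term. Let $n\ge1$. Since $k$ is uncountable, a single $H=\pi^{-1}(H_u)$ satisfies the conditions in the proof of Lemma \ref{slice} for all $G^{(q)}$. The sheaf $\pi_*\cO_H$ has generic rank $\delta$ on $H_u$, and $G^{(q)}|_H=(G|_H)^{(q)}$. Proposition \ref{isolated} for the standard subcomplex of $G^{(q)}$, followed by \eqref{increment}, gives
\[
h^0(\cI_{V_q};qt)+n!\deg\Gamma_q\le qt_n\,h^0(\cI_{V_q\cap H/H};qt')+h^0(\cO_Y;qt',0)+\varepsilon_q.
\]
The last two terms are sums of a bounded number of terms $h^i(\cO_Y(-d);a)$, where $d$ and $|a|$ are $O(q)$. In each case $h^i(\cO_{\P^n}(-d);a)=0$, by Lemma \ref{basic}(a) and the proof of Corollary \ref{noerror}. So they are $O(q^{n-1})$ by Lemma \ref{basic}(d). The induction hypothesis for $G|_H$ and \eqref{weight} now give \eqref{asymptotic}. In particular, $\limsup w_q\le\delta$.

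\smallskip
\noindent Step \textit{II}. \emph{The multiplicities.} Let $Y\subset\P^N$ be integral of dimension $n$, and let $\pi$ be a finite linear projection, so that $\delta=\deg Y$. Let $Z$ be a component of $V$ of codimension $c$ in $Y$. Put $A=\cO_{Y,Z}$ and $I=\cI_VA$. The contribution of $Z$ to $w_q$ is
\[
\frac{\operatorname{length}(A/I^{[q]})}{q^c}\cdot\frac{\deg Z}{D_c}.
\]
The first factor converges, and its limit is by definition the Hilbert--Kunz multiplicity of $I$ \cite{M}. It remains to see that this factor is at least $m_Z$. It is at least $1$ by Kunz's inequality $\operatorname{length}(A/\mathfrak m_A^{[q]})\ge q^{\dim A}$ \cite{K}.

If $A$ is a complete intersection, we use a standard argument. Write $A=Q/(f_1,\dots,f_r)$, where $Q=\cO_{\P^N,Z}$ is regular of dimension $c+r$, and let $I'\subset Q$ be the preimage of $I$. Frobenius is flat on $Q$, so $Q/I'^{[q]}$ has length $q^{c+r}\ell_Z$. This module is killed by each $f_i^q$. Hence it has a filtration with $q^r$ factors, each a quotient of $A/I^{[q]}$. It follows that $\operatorname{length}(A/I^{[q]})\ge q^c\ell_Z$.

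This proves the theorem in positive characteristic, for the zero scheme of any complex of type $t$ on $Y$.

\smallskip
\noindent Step \textit{III}. \emph{Characteristic zero.} The variety $Y$, the restricted resolution $G$, its zero scheme $V=X\cap Y$ and the components $Z$ are defined over a finitely generated subring of $k$. By generic flatness and constructibility \cite[\S\S9 and 19.3]{EGA}, we may invert one element of this ring so that the following hold on every geometric fibre:
\begin{itemize}
\item $Y$ and the $Z$ are integral, with the original dimensions and degrees;
\item $G$ has type $t$ and zero scheme $V$;
\item the $Z$ are the distinct irreducible components of $V$, with the original lengths $\ell_Z$;
\item $\cO_{Y,Z}$ is a complete intersection if it is one over $k$.
\end{itemize}
Applying Step \textit{II} to a geometric fibre over a closed point finishes the proof.
\end{proof}

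\begin{remark}
One cannot take $m_Z=\ell_Z$ for every $Y$. Suppose that $Y$ has a point that is not Cohen--Macaulay, and let $X$ be a general linear space of complementary dimension through that point. Then $D_c=1$ for all $c$. The length of $X\cap Y$ at that point exceeds the intersection multiplicity, so $\deg(X\cap Y)>\deg Y$.
\end{remark}

The proof of Theorem \ref{main}(b) uses exact vanishing, which Step \textit{I} above does not provide. We therefore leave the following open.

\smallskip
\noindent\textbf{Question.} Suppose that $Y$ is smooth and that equality holds in Theorem \ref{variety}. Must $X\cap Y$ have pure codimension $c$ in $Y$ for some $c$, with a resolution
\[
0\to\cO_Y(-t_c)^{b_c}\to\cdots\to\cO_Y(-t_1)^{b_1}\to\cO_Y\to\cO_{X\cap Y}\to0\,?
\]

\begin{thebibliography}{HKLP}

\bibitem[AHK]{AHK} J. Ahn, K. Han and S. Kwak, \emph{On the first non-trivial strand of syzygies of projective schemes and condition $\mathrm{ND}(\ell)$}, arXiv:2011.06785.

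\bibitem[AK]{AK} J. Ahn and S. Kwak, \emph{On syzygies, degree, and geometric properties of projective schemes with property $\N_{3,p}$}, arXiv:1402.3100.

\bibitem[BS]{BS} M. Boij and J. S\"oderberg, \emph{Betti numbers of graded modules and the multiplicity conjecture in the non-Cohen--Macaulay case}, Algebra Number Theory 6 (2012), 437--454.

\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{A geometric effective Nullstellensatz}, Invent. Math. 137 (1999), 427--448.

\bibitem[EE]{EE} D. Eisenbud and D. Erman, \emph{Categorified duality in Boij--S\"oderberg theory and invariants of free complexes}, J. Eur. Math. Soc. 19 (2017), 2657--2695.

\bibitem[EGHP]{EGHP} D. Eisenbud, M. Green, K. Hulek and S. Popescu, \emph{Restricting linear syzygies: algebra and geometry}, Compos. Math. 141 (2005), 1460--1478.

\bibitem[ES]{ES} D. Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. 22 (2009), 859--888.

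\bibitem[F]{F} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[G]{G} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.

\bibitem[GL]{GL} M. Green and R. Lazarsfeld, \emph{Some results on the syzygies of finite sets and algebraic curves}, Compositio Math. 67 (1988), 301--314.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 3 and 4, Publ. Math. IH\'ES 28 (1966) and 32 (1967).

\bibitem[HKLP]{HKLP} D. Ha, M. Kwon, J. Lee and J. Park, \emph{Upper bounds for graded Betti numbers of projective schemes in the first nontrivial strand}, arXiv:2507.17231.

\bibitem[HM]{HM} C. Huneke and M. Miller, \emph{A note on the multiplicity of Cohen--Macaulay algebras with pure resolutions}, Canad. J. Math. 37 (1985), 1149--1162.

\bibitem[IMW]{IMW} S. B. Iyengar, L. Ma and M. E. Walker, \emph{Lim Ulrich sequences and Boij--S\"oderberg cones}, arXiv:2209.03498.

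\bibitem[K]{K} E. Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. 91 (1969), 772--784.

\bibitem[Li]{Li} C. Li, \emph{A real reduction of stability conditions}, preprint, 2025.

\bibitem[M]{M} P. Monsky, \emph{The Hilbert--Kunz function}, Math. Ann. 263 (1983), 43--49.

\end{thebibliography}

\end{document}
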